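\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rx}{\R[\mathbf x]}
\newcommand{\h}{\mathbf h}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\val}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}

\title{Real Radicals from Moments\\ without the Real Nullstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem behind the moment method for
real radicals. The theorem states that the annihilator of a generic
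truncated positive functional generates an ideal lying between the input
ideal and its real radical, and equal to the latter in high degree. The
known argument rests on the Real Nullstellensatz. We replace that theorem
by the choice of the point of least norm in a compact convex set. Apart
from finite-dimensional Euclidean geometry, only Hilbert's basis theorem
is used. We also derive from one dimension count the projection theorem
on which Baldi and Mourrain base their stopping criterion.
\end{abstract}

\section{Introduction}

A polynomial system can have far fewer real solutions than complex ones.
The algebraic object that describes the real solutions is the real radical
$\sqrt[\R]{I}$ of the ideal $I$ of the system. Semidefinite programming
gives direct access to it, through the kernels of positive semidefinite
moment matrices of maximal rank.

This method was introduced for finite real varieties by Lasserre, Laurent
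and Rostalski \cite{LLR}, and developed in \cite{LLMRT}. In any dimension,
the kernels generate $\sqrt[\R]{I}$ once the order is large. This is
Theorem~3.3 of Baldi and Mourrain \cite{BM}, who attribute it to
\cite[th.~7.39]{Ros} and build their algorithm on it. It is extended to
quadratic modules in \cite{BM2}, and a toric version is given in \cite{BB}.

The proof in \cite{BM} follows the pattern of \cite{LLR}. It compares a
generic functional with the evaluations at all real zeros of $I$, and finds
that its annihilator vanishes at these zeros. The Real Nullstellensatz then
places the annihilator in $\sqrt[\R]{I}$. This last step is the only deep
one: the standard proofs of the Real Nullstellensatz go through orderings
of fields, real closures, and the Artin--Lang theorem or Tarski's transfer
principle \cite[\S4.1]{BCR}.

We show that real zeros are not needed. It is enough to compare the generic
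functional with a single positive functional whose annihilator is the
truncated real radical, and a few lines of convexity produce one.

The convexity argument is of a familiar kind. Cimpri\v c, Helton,
McCullough and Nelson use separation to construct a positive functional
with a prescribed real left ideal of a free algebra as its null space
\cite[th.~4.1]{CHMN}. Our Lemma~\ref{lem:tau} is an easy truncated,
commutative counterpart of their result. Related compactness arguments show
that truncated cones of sums of squares are closed
(\cite[prop.~2.6]{PS}, \cite[lem.~4.1.4]{Mar}), and separation also
underlies facial reduction, which is applied to real radicals in
\cite{WRW}. Our contribution is to use this idea to remove the Real
Nullstellensatz from the proof.

Section~\ref{sec:radicals} checks the two properties of $\sqrt[\R]{I}$ that
we need. Section~\ref{sec:moments} proves the main result,
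Theorem~\ref{thm:main}. Section~\ref{sec:projections} is independent of it
and shortens the proof of the projection theorem \cite[th.~5.10]{BM}.
Section~\ref{sec:examples} contains examples and the limits of the method.

\section{Ideals and real radicals}\label{sec:radicals}

Let $\Sigma^2$ be the set of sums of squares in $\Rx=\R[x_1,\dots,x_n]$.
Fix polynomials $\h=h_1,\dots,h_r$, and put $I=(\h)$ and
$\deg\h=\max_i\deg h_i$. As in \cite[\S2]{BM}, the \emph{real radical} of
$I$ is defined as
\[
J=\sqrt[\R]{I}=\{\,p\in\Rx \mid p^{2m}+s\in I
\text{ for some } m\ge1,\ s\in\Sigma^2\,\}.
\]
The next lemma is standard (see \cite[\S2.1]{Mar}). We include its proof,
which is purely formal.

\begin{lemma}\label{lem:real}
The set $J$ is an ideal containing $I$. If $p^2+s\in J$ with
$s\in\Sigma^2$, then $p\in J$.
\end{lemma}

\begin{proof}
Let $T=I+\Sigma^2$. The additive group $N=T\cap(-T)$ contains $I$ and is
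stable under multiplication by squares. Since $4q=(q+1)^2-(q-1)^2$, it is
an ideal. Even powers lie in $T$, so $p\in J$ exactly when $p^{2m}\in N$
for some $m\ge1$. Thus $J$ is the ordinary radical of $N$, and hence an
ideal containing $I$.

If $p^2+s\in J$, then $(p^2+s)^{2m}+s'\in I$ for some $m\ge1$ and
$s'\in\Sigma^2$. Expanding, we see that this polynomial lies in
$p^{4m}+\Sigma^2$. So $p\in J$.
\end{proof}

\section{Truncated moment cones}\label{sec:moments}

\subsection{Positive functionals and annihilators}

For $B\subset\Rx$, let $B_t$ be the set of elements of $B$ of degree at
most $t$, and let $\langle\h\rangle_t=\sum_i h_i\,\Rx_{t-\deg h_i}$. A
functional $\sigma\in(\Rx_{2d})^*$ is \emph{positive} if
$\val{\sigma}{p^2}\ge0$ for all $p\in\Rx_d$. The positive functionals that
vanish on $\langle\h\rangle_{2d}$ form a convex cone $\cL_{2d}(\pm\h)$.

The \emph{moment matrix} $H^d_\sigma$ is the matrix of the bilinear form
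$(p,q)\mapsto\val{\sigma}{pq}$ on $\Rx_d$. Its kernel is the
\emph{annihilator} $\Ann_d(\sigma)$. For positive $\sigma$ and $p\in\Rx_d$,
the Cauchy--Schwarz inequality
$\val{\sigma}{pq}^2\le\val{\sigma}{p^2}\val{\sigma}{q^2}$ gives
\begin{equation}\label{eq:cs}
p\in\Ann_d(\sigma)\iff\val{\sigma}{p^2}=0.
\end{equation}

\begin{definition}
An element $\sigma^*\in\cL_{2d}(\pm\h)$ is \emph{generic} if it maximizes
the rank of $H^d_\sigma$ on this cone, that is, if it minimizes
$\dim\Ann_d(\sigma)$.
\end{definition}

\subsection{A functional from a nearest point}

The following functional takes the place of the evaluations at real zeros.

\begin{lemma}\label{lem:tau}
For every $d$ there is $\tau\in\cL_{2d}(\pm\h)$ with $\Ann_d(\tau)=J_d$.
\end{lemma}

\begin{proof}
If $J=\Rx$, take $\tau=0$. Otherwise let $E\subset F$ be the images of
$\Rx_d\subset\Rx_{2d}$ in $\Rx/J$. They are nonzero and finite-dimensional.
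Choose an inner product $(\cdot\mid\cdot)$ on $F$, and put
\[
C=\conv\{\,a^2 \mid a\in E,\ \|a\|=1\,\}\subset F.
\]
As the convex hull of a nonempty compact set in finite dimension, $C$ is
nonempty and compact. By Lemma~\ref{lem:real}, a relation
$\sum_i(\sqrt{\lambda_i}\,a_i)^2=0$ in $\Rx/J$ with all $\lambda_i>0$
forces all $a_i=0$. Hence $0\notin C$.

Let $c$ be a point of $C$ of least norm. For $y\in C$, the function
$t\mapsto\|c+t(y-c)\|^2$ on $[0,1]$ is smallest at $0$. Its derivative
there is nonnegative, so $(c\mid y)\ge\|c\|^2>0$. Define
\[
\val{\tau}{f}=(c\mid f\bmod J)\qquad\text{for } f\in\Rx_{2d}.
\]
Then $\tau$ vanishes on $J_{2d}$, which contains $\langle\h\rangle_{2d}$
and the squares of the elements of $J_d$. If $p\in\Rx_d\setminus J$, then
$p^2\bmod J$ is a positive multiple of a point of $C$, so
$\val{\tau}{p^2}>0$. Thus $\tau\in\cL_{2d}(\pm\h)$, and $\Ann_d(\tau)=J_d$
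by \eqref{eq:cs}.
\end{proof}

\subsection{Generic elements and the real radical}

\begin{theorem}[{\cite[th.~3.3]{BM}}]\label{thm:main}
Let $d\ge\deg\h$ and let $\sigma^*\in\cL_{2d}(\pm\h)$ be generic. Then
\[
I\subset(\Ann_d(\sigma^*))\subset\sqrt[\R]{I}.
\]
There is $d_0$, depending only on $\h$, such that the second inclusion is
an equality whenever $d\ge d_0$.
\end{theorem}

\begin{proof}
Since $h_i^2\in\langle\h\rangle_{2d}$, each $h_i$ lies in
$\Ann_d(\sigma^*)$ by \eqref{eq:cs}. This is the first inclusion.

Take $\tau$ from Lemma~\ref{lem:tau}. Then
$\sigma^*+\tau\in\cL_{2d}(\pm\h)$, and \eqref{eq:cs} gives
\[
\Ann_d(\sigma^*+\tau)=\Ann_d(\sigma^*)\cap J_d.
\]
As $\dim\Ann_d(\sigma^*)$ is minimal, this subspace is all of
$\Ann_d(\sigma^*)$. This is the second inclusion.

For the equality we take repeated square roots, as in \cite{LLR,BM}. By
Hilbert's basis theorem, $J$ has finitely many generators. For each
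generator $g$, the definition of $J$ gives $g^{2m}+\sum_jq_j^2\in I$ for
some $m\ge1$ and $q_j\in\Rx$. After multiplying by an even power of $g$, we
may assume that $m$ is a power of $2$. Choose $d_0$ so that, for every
generator, this polynomial lies in $\langle\h\rangle_{2d_0}$ and $g^m$ and
the $q_j$ lie in $\Rx_{d_0}$.

Let $d\ge d_0$. The nonnegative numbers $\val{\sigma^*}{g^{2m}}$ and
$\val{\sigma^*}{q_j^2}$ add up to zero, so $\val{\sigma^*}{g^{2m}}=0$. For
$p\in\Rx_d$, \eqref{eq:cs} shows that $\val{\sigma^*}{p^2}=0$ implies
$\val{\sigma^*}{p\cdot1}=0$. We can therefore halve the exponent until we
reach $\val{\sigma^*}{g^2}=0$. By \eqref{eq:cs}, every generator of $J$
lies in $\Ann_d(\sigma^*)$.
\end{proof}

\section{Real varieties and projections}\label{sec:projections}

To decide when to stop increasing $d$, the algorithm of \cite{BM} tests
whether certain irreducible varieties are real, after projecting them to
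hypersurfaces. We give a direct justification of this reduction.

\subsection{Dense real points}

Write $\cl$ for the Zariski closure, $\overline V$ for the complex
conjugate of $V\subset\C^n$, and $V_\R=V\cap\R^n$. An irreducible variety
$V$ is \emph{real} if $\cl(V_\R)=V$. It is \emph{defined over $\R$} if its
ideal $\cI(V)$ has real generators. The following fact is classical.

\begin{lemma}\label{lem:smooth}
An irreducible variety $V\subset\C^n$ is real if and only if it is defined
over $\R$ and has a smooth real point.
\end{lemma}

\begin{proof}
Let $V$ be real. Then $V_\R$ meets the smooth locus, which is nonempty and
open. If $u+iv\in\cI(V)$ with $u,v\in\Rx$, then $u$ and $v$ vanish on
$V_\R$, hence on $V$. So $\cI(V)$ has real generators.

Conversely, let $k=\dim V$. Near a smooth real point, $V$ is cut out by
$n-k$ real equations with independent differentials. The implicit function
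theorem gives a local holomorphic parametrization $\varphi$ of $V$ by a
ball around $0\in\C^k$, taking real points to real points. If a polynomial
$f$ vanishes on $V_\R$, then $f\circ\varphi$ vanishes at the real points of
the ball, hence identically. So $f$ vanishes on a $k$-dimensional subset of
$V$, and therefore on $V$.
\end{proof}

\subsection{Generic projections}

We use two basic facts about a dominant morphism $X\to Y$ of irreducible
complex varieties \cite[ch.~1, \S\S5--6]{Sha}. Its image contains a
nonempty open subset of $Y$, and its fibres over some nonempty open subset
have dimension $\dim X-\dim Y$.

In \cite{BM} the next theorem is obtained from a birationality lemma and
three separate cases. We instead apply the classical count of double points
once, to $V\cup\overline V$. The remark that a unique preimage of a real
point is real comes from \cite[prop.~5.8]{BM}.

\begin{theorem}[{\cite[th.~5.10]{BM}}]\label{thm:proj}
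Let $V\subset\C^n$ be irreducible of dimension $k$, and let
$M=\hom_\C(\C^n,\C^{k+1})$. There is a nonempty Zariski open set
$U\subset M$ with the following property. For every real $\pi\in U$, the
variety $Y=\cl(\pi(V))$ is an irreducible hypersurface, and $V$ is defined
over $\R$ and has a smooth real point if and only if the same holds for $Y$.
\end{theorem}

\begin{proof}
Let $W=V\cup\overline V$ and
\[
D=\{\,(x,y,\pi)\in W\times W\times M \mid x\ne y,\ \pi(x-y)=0\,\}.
\]
Each pair $x\ne y$ imposes $k+1$ independent linear conditions on $\pi$, so
$\dim D\le\dim M+k-1$. Considering each irreducible component of $D$, we
find a nonempty open $U\subset M$ over which the fibres $D_\pi$ have
dimension less than $k$ (they are empty if $k=0$).

Fix a real $\pi\in U$, and let $Z$ be the Zariski closure of the set of
first coordinates of $D_\pi$. Then $\dim Z<k$, and each $x\in V\setminus Z$
is the only point of $W$ with image $\pi(x)$. In particular the irreducible
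variety $Y$ has dimension $k$. Moreover, if $x\in V\setminus Z$ and
$\pi(x)$ is real, then $\pi(\overline x)=\pi(x)$, so $x$ is real. The set
$\pi(V\setminus Z)$ contains a nonempty open subset $Y^\circ$ of $Y$, and
thus
\[
Y_\R\cap Y^\circ\subset\pi(V_\R)\subset Y_\R.
\]
If $V$ is real, the second inclusion shows that $Y$ is real. If $Y$ is
real, the first shows that $\pi(V_\R)$ is dense in $Y$. Then
$\dim\cl(V_\R)\ge k$, so $V$ is real. Lemma~\ref{lem:smooth} completes the
proof.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The nearest point construction}

\begin{example}
Let $h=(x^2+y^2-1)^2+z^2$, so that $J=(x^2+y^2-1,\,z)$. The spaces $E$ and
$F$ of Lemma~\ref{lem:tau} consist of the trigonometric polynomials of
degree at most $d$ and $2d$. Let $(a\mid b)$ be the mean of $ab$ on the
circle. Every element of $C$ has mean $1$, hence norm at least $1$, and
$1\in C$. So $c=1$, and $\tau$ is the mean over the circle.
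\end{example}

\begin{example}
The construction also works where there is no real point at all. Let $E$ be
a nonzero finite-dimensional subspace of the field $\R(x)$, and let $F$ be
spanned by $E$ and the squares of its elements. The same proof gives a
functional on $F$ that is strictly positive on $a^2$ for all nonzero
$a\in E$. Yet there is no $\R$-algebra homomorphism $\R(x)\to\R$. So the
argument for Lemma~\ref{lem:tau} does not conceal an existence theorem for
real zeros.
\end{example}

\subsection{Limitations}

Like the proof in \cite{BM}, ours gives no explicit bound on $d_0$. The Real
Nullstellensatz is still needed for the separate statement that
$\sqrt[\R]{I}$ is the vanishing ideal of the real zeros of $I$. That
statement is used when Theorems~\ref{thm:main} and~\ref{thm:proj} are
combined in the algorithm of \cite{BM}, but neither theorem depends on it.

\end{document}
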